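\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\bar}[1]{\overline{#1}}

\begin{document}

\title[Primes in progressions and Landau-Siegel zeroes]{Primes in arithmetic progressions and Landau-Siegel zeroes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi(x;q,a)$ be Chebyshev's function for the progression $a\pmod q$. In 2025, Sachpazis showed that a Landau-Siegel zero of sufficiently large quality yields an asymptotic formula for $\psi(x;q,a)$ when $q\leq x^{58/115-\eps}$. His theorem now also follows from the fact, established by OpenAI in 2026, that the quality is bounded. We give a short, self-contained proof of both statements. The new point is to form the relevant determinant over the polynomial ring $\Z[\sqrt d][t]$. Its non-vanishing then follows from division with remainder, once an integer is substituted for $t$. No interpolation lemma, derivatives or auxiliary prime are needed.
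\end{abstract}

\maketitle

\section{Introduction}

For $x\geq 2$ and coprime positive integers $a$ and $q$, write
\[
\psi(x;q,a):=\sum_{\substack{n\leq x\\ n\equiv a\ (\mathrm{mod}\ q)}}\Lambda(n)
\qquad\text{and}\qquad
\psi(x):=\sum_{n\leq x}\Lambda(n),
\]
where $\Lambda$ is the von Mangoldt function. The relation $\psi(x;q,a)\sim x/\phi(q)$ holds for $q\leq(\log x)^A$ by the Siegel-Walfisz theorem. The Generalized Riemann Hypothesis extends it to $q\leq x^{1/2-\eps}$.

Larger moduli have been reached from an assumption of the opposite kind. Suppose that $\chi$ is a primitive quadratic character modulo $D$ and that $L(\cdot,\chi)$ vanishes at a real point
\[
\beta=1-\frac{1}{\eta\log D},\qquad \eta\geq 2.
\]
One calls $\beta$ a \emph{Landau-Siegel zero} of \emph{quality} $\eta$. Friedlander and Iwaniec \cite{fip} evaluated $\psi(x;q,a)$ for $q\leq x^{233/462}$ when $L(1,\chi)$ is below a very large negative power of $\log x$, and a preprint of Wright \cite{wr} lowers that power and widens the range. Sachpazis \cite[Theorem 1.1]{sa} then obtained the following result, in which $\eta$ need not grow with $D$.

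\begin{theorem}[Sachpazis]\label{maint}
For each $\eps\in(0,1/100)$ there are constants $\eta_0(\eps),C_\eps>0$ with the following property. Let $\chi$ be a primitive quadratic character modulo $D\geq 2$, and suppose that $L(\beta,\chi)=0$, where $\beta=1-1/(\eta\log D)$ and $\eta\geq\eta_0(\eps)$. If $x=D^V$ with $V\geq 200/\eps$, then for all $q\leq x^{58/115-\eps}$ and $(a,q)=1$,
\begin{equation}\label{asym}
\psi(x;q,a)=\frac{\psi(x)}{\phi(q)}\bigg\{1-\mathbf{1}_{D\mid q}\chi(a)+O_\eps\bigg(\frac{V^{16}}{\eta}+\exp\Big(-C_\eps\sqrt{V\log\eta}\Big)\bigg)\bigg\}.
\end{equation}
\end{theorem}

The proof in \cite{sa} uses the beta sieve, the theorems of Shiu and Siegel, and Weil's bound. It also needs a twisted form of the ternary divisor estimate of \cite{fip2}, which rests on Deligne's work. A second route opened in October 2026, when OpenAI \cite{oa} proved the next theorem.

\begin{theorem}[OpenAI]\label{bounded}
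The quality of every Landau-Siegel zero is less than an absolute constant $\eta_1$.
\end{theorem}

Theorem \ref{bounded} implies Theorem \ref{maint}, because no zero meets the hypothesis once $\eta_0\geq\eta_1$. This is the route taken here. All the difficulty then lies in Theorem \ref{bounded}, so we prove it in full. Neither statement is new, and the contribution of this paper is the simpler proof. We also check in Section \ref{last} that \eqref{asym} holds for every $\eta\geq 2$, so that nothing depends on how $\eta_0$ is chosen.

The argument of \cite{oa} and its successors all have to show that a certain polynomial cannot vanish on a certain set. OpenAI works in $\Z[\sqrt d,\sqrt2]$, where $d=\chi(-1)D$, and uses an interpolation lemma and a greedy choice of monomials. Kerr \cite{ke} keeps this ring and appeals to a zero estimate of Masser instead. The shortest complete argument known to us comes from work of Barreto \cite{ba}, Green \cite{gre} and van Dijk \cite{vd}, for which we rely on the accounts of Granville \cite[Section 4]{gra} and Guo \cite{gu}. It works in $\Z[\sqrt d]$ and evaluates derivatives of high order. There one selects an auxiliary prime $\ell$ with $\chi(\ell)=-1$, reduces a supposed linear relation modulo $\ell$, passes to one variable through the Frobenius map, and counts roots with multiplicity in $\mathbb F_{\ell^2}$. The derivatives must then be carried through the divisibility and size estimates too.

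Our simplification is to replace the $\sqrt2$ of \cite{oa} by an indeterminate $t$. The determinant becomes a polynomial in $t$, and so its non-vanishing can be tested at any value we like. At a suitable integer, the test only requires that a polynomial has no more roots than its degree (Lemma \ref{grid}). This removes the interpolation lemma, Masser's theorem, the derivatives and the auxiliary prime. The parameters are also arranged so that the estimates of Chebyshev and Mertens are not needed. The price is the coefficient $7/8$ in Proposition \ref{inert}, where \cite{gra} has the optimal $1/2$, but any coefficient below $1$ serves our purpose.

The rest of the strategy is borrowed. Comparing the size of a determinant of weighted monomials with the prime powers that Frobenius congruences force into it is the idea of \cite{oa}. We take all monomials up to a given weighted degree, as in \cite{ke}, and pass to a non-zero maximal minor, as in \cite{gra}. The row operations of Section \ref{divsec} are adapted from the ones in these papers, and the size function of Section \ref{ringsec} extends the one used on $\Z[\sqrt d]$ in \cite{gu}. The last step is modelled on the classical proof of the zero-free region \cite[Chapter 14]{da}.

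\subsection*{Notation}
Throughout, $\chi$ is a primitive quadratic character modulo $D$, so that $D\geq3$, and $d:=\chi(-1)D$. Then $d$ is not a square, and $\chi(p)$ equals the Legendre symbol $(d/p)$ for every odd prime $p$ \cite[Chapter 5]{da}. We put $R:=\Z[\sqrt d]\subset\C$. If $\alpha=u+v\sqrt d\in R$, we call the integers $u,v$ its \emph{coordinates} and write $\bar\alpha:=u-v\sqrt d$. The letter $p$ always denotes a prime. Implied constants without a subscript are absolute.

\section{Heuristics, the reduction, and an outline of the proof}

\subsection{The heuristics}
A zero of large quality forces $\chi(p)=-1$ for nearly all primes in a long range. The sum
\[
S(y):=\sum_{\substack{p\leq y\\ \chi(p)=-1}}\frac{\log p}{p}
\]
would then be close to $\log y$ when $y$ is a large power of $D$.

Now consider a determinant whose rows contain powers $(\alpha+t\gamma)^i$, with $\alpha,\gamma\in R$ and $i$ of order $y$. For each prime counted by $S(y)$, the Frobenius congruence lets us extract a factor $p$ from every $p$ copies of $\alpha+t\gamma$. Each copy is therefore worth about $e^{S(y)}$ in divisibility. If $\alpha$ and $\gamma$ have coordinates up to $T^3$, each copy costs about $T^3\sqrt D$ in the size of the coefficients. At $t=T$, however, the numbers $\alpha+t\gamma$ cover a box of side $T^4$, and they do so $T^4$ times over. This keeps the determinant non-zero for $y$ of order $T^4$, and suggests that $S(y)$ cannot much exceed $\frac34\log y+\frac12\log D$.

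\subsection{The reduction}
We shall deduce both theorems from a slightly weaker bound, which involves no zeroes.

\begin{proposition}\label{inert}
For all $y\geq1$, we have
\[
S(y)\leq\frac78\log y+O(\log D).
\]
\end{proposition}

\subsection{Outline}
Section \ref{prep} contains three lemmas. The first two give Proposition \ref{inert} in Section \ref{part1}. The third turns the proposition into a bound for $\eta$ in Section \ref{part2}.

\section{Preparatory lemmas}\label{prep}

\subsection{Size and congruences in $R[t]$}\label{ringsec}
The elements $t^h$ and $\sqrt d\,t^h$, for $h\geq0$, form a $\Z$-basis of the polynomial ring $R[t]$. Define
\[
\Big\lVert\sum_h(u_h+v_h\sqrt d)t^h\Big\rVert:=\sum_h\big(|u_h|+|v_h|\sqrt D\big).
\]
Clearly $\norm{f+g}\leq\norm f+\norm g$. Also $\norm{fg}\leq\norm f\,\norm g$, since equality holds when $f$ and $g$ are basis elements. A positive integer $Q$ divides $f$ in $R[t]$ exactly when it divides all the $u_h$ and $v_h$. Hence
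\begin{equation}\label{lower}
Q\mid f\ \text{ and }\ f\neq0\quad\Longrightarrow\quad Q\leq\norm f.
\end{equation}

\begin{lemma}\label{frob}
If $p$ is odd and $\chi(p)=-1$, then for all $\alpha,\gamma\in R$,
\[
(\alpha+t\gamma)^p\equiv\bar\alpha+t^p\,\bar\gamma\pmod{pR[t]}.
\]
\end{lemma}

\begin{proof}
Modulo $p$, the $p$-th power map is a ring homomorphism that fixes the integers. By Euler's criterion, it sends $\sqrt d$ to $d^{(p-1)/2}\sqrt d\equiv-\sqrt d$.
\end{proof}

\subsection{A non-vanishing lemma}
For a positive integer $T$, let $\CB_T$ be the set of elements of $R$ whose coordinates lie in $[-T^3,T^3]$.

\begin{lemma}\label{grid}
Let $F\in\C[X,Y,Z]$ have total degree less than $T^4$. If $F(\alpha+T\gamma,\bar\alpha,\bar\gamma)=0$ for all $\alpha,\gamma\in\CB_T$, then $F=0$.
\end{lemma}

\begin{proof}
Put
\[
G(X,Y,Z):=F\big(X+Y\sqrt d,\ X-Y\sqrt d-TZ,\ Z\big).
\]
The substitution is linear and invertible, so $G$ has degree less than $T^4$ and it suffices to show that $G=0$.

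Fix integers $0\leq u,v<T^4$. Dividing both by $T$ with remainder, write $u+v\sqrt d=\omega_0+T\omega_1$, where $\omega_0$ has coordinates in $[0,T)$ and $\omega_1$ has coordinates in $[0,T^3)$. Let $\nu$ be any of the $T^4$ elements of $R$ with coordinates in $[0,T^2)$. Then
\[
\alpha:=\omega_0+T\nu\qquad\text{and}\qquad\gamma:=\omega_1-\nu
\]
lie in $\CB_T$ and satisfy $\alpha+T\gamma=u+v\sqrt d$. Conjugating gives $\bar\alpha=u-v\sqrt d-T\bar\gamma$, and so
\[
G(u,v,\bar\gamma)=F(\alpha+T\gamma,\bar\alpha,\bar\gamma)=0.
\]
Thus $G(u,v,Z)$ has $T^4$ distinct roots, and it vanishes identically. As $u$ and $v$ each take $T^4$ values, counting roots in $Y$ and then in $X$ gives $G=0$.
\end{proof}

\subsection{The effect of a real zero}
Our only analytic input is the following textbook inequality.

\begin{lemma}\label{zero}
If $L(\beta,\chi)=0$ with $0<\beta<1$, then for $1<s\leq2$,
\[
\frac1{s-\beta}\leq\frac{L'}{L}(s,\chi)+O(\log D).
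\]
\end{lemma}

\begin{proof}
Put $\kappa:=(1-\chi(-1))/2$. For real $s>1$, the partial fraction formula \cite[Chapter 12, (17) and (18)]{da} states that
\[
\sum_\rho\operatorname{Re}\frac1{s-\rho}=\frac{L'}{L}(s,\chi)+\frac12\log\frac D\pi+\frac12\,\frac{\Gamma'}{\Gamma}\Big(\frac{s+\kappa}2\Big),
\]
where $\rho$ runs over the zeroes of $L(\cdot,\chi)$ with $0<\operatorname{Re}\rho<1$. The last term is bounded. Every term on the left is positive, and we keep only $\rho=\beta$.
\end{proof}

\section{Proof of Theorem \ref{maint} -- Part I: Estimation of $S(y)$}\label{part1}

In this section we prove Proposition \ref{inert}. Put $n:=\lfloor y\rfloor$ and $T:=\lceil3n^{1/4}\rceil$. Let $\CP$ be the set of primes $40<p\leq n$ with $\chi(p)=-1$.

\subsection{The determinant $\Delta$}
Let
\[
I:=\big\{(i,j,k)\in\Z_{\geq0}^3:\ \lfloor i/40\rfloor+j+k\leq n\big\},\qquad M:=|I|\leq40(n+1)^3.
\]
Consider the matrix over $R[t]$ with rows indexed by $(i,j,k)\in I$, columns indexed by $(\alpha,\gamma)\in\CB_T^2$, and entries
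\[
(\alpha+t\gamma)^i\,\bar\alpha^{\,j}\,\bar\gamma^{\,k}.
\]
On $I$ we have $i+j+k\leq40n+39<T^4$. So, by Lemma \ref{grid}, the rows obtained on setting $t=T$ are linearly independent over $\C$. Some $M\times M$ minor $\Delta\in R[t]$ therefore has $\Delta(T)\neq0$, and in particular $\Delta\neq0$. We keep only the columns of this minor. From here on, $t$ is an indeterminate again.

\subsection{The divisors of $\Delta$}\label{divsec}
Fix $p\in\CP$. Row $(i,j,k)$ lists the values of $X^iY^jZ^k$ at the points $(\alpha+t\gamma,\bar\alpha,\bar\gamma)$. Replace it by the values of
\[
X^{i-mp}\,(X^p-Y-t^pZ)^m\,Y^jZ^k,\qquad\text{where }m:=\lfloor i/p\rfloor.
\]
This polynomial is $X^iY^jZ^k$ plus a $\Z[t]$-linear combination of monomials $X^{i-rp}Y^{j'}Z^{k'}$ with $1\leq r\leq m$ and $j'+k'=j+k+r$. Their exponents belong to $I$, because $p>40$ gives $\lfloor(i-rp)/40\rfloor\leq\lfloor i/40\rfloor-r$. Hence, with the rows ordered by increasing $i$, replacing all of them amounts to multiplying by a triangular matrix with ones on the diagonal. The determinant is unchanged.

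By Lemma \ref{frob}, each entry of the new row $(i,j,k)$ is divisible by $p^{\lfloor i/p\rfloor}$. Thus $p^{e_p}\mid\Delta$, where
\[
e_p:=\sum_{(i,j,k)\in I}\lfloor i/p\rfloor.
\]
This holds for every $p\in\CP$, and so \eqref{lower} yields
\begin{equation}\label{div}
\sum_{p\in\CP}e_p\log p\leq\log\norm\Delta.
\end{equation}

\subsection{Bounding $S(y)$}
As $(i,j,k)$ runs over $I$, the quadruple
\[
\big(\lfloor i/40\rfloor,\ j,\ k,\ n-\lfloor i/40\rfloor-j-k\big)
\]
runs $40$ times over all quadruples of non-negative integers with sum $n$. By symmetry, each of its entries has mean $n/4$. So $j+k$ has mean $n/2$, and the mean $A$ of $i$ satisfies $A\geq10n$. For $p\in\CP$ we have $p\leq n$, whence
\begin{equation}\label{ep}
e_p\geq M\Big(\frac Ap-1\Big)\geq\frac{M(A-n)}p.
\end{equation}

For $\alpha,\gamma\in\CB_T$, each of $\norm{\alpha+t\gamma}$, $\norm{\bar\alpha}$ and $\norm{\bar\gamma}$ is at most $W:=4T^3\sqrt D$. Expanding the original determinant, we get
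\begin{equation}\label{size}
\norm\Delta\leq M!\prod_{(i,j,k)\in I}W^{i+j+k}\leq M^M\,W^{M(A+n/2)}.
\end{equation}
Insert \eqref{ep} and \eqref{size} into \eqref{div} and divide by $M(A-n)$. Since $A\geq10n$ and $\log M\ll n$,
\[
\sum_{p\in\CP}\frac{\log p}p\leq\frac{A+n/2}{A-n}\log W+\frac{\log M}{A-n}\leq\frac76\log W+O(1).
\]
Here $\log W=\frac34\log y+O(\log D)$, and the primes $p\leq40$ contribute $O(1)$ to $S(y)$. Proposition \ref{inert} follows. \qed

\section{Proof of Theorem \ref{maint} -- Part II: Estimation of $\eta$ and conclusion}\label{part2}

\subsection{Bounding $\eta$}
Let $\beta$ be a zero of quality $\eta$. To prove Theorem \ref{bounded} we may assume that $\eta\geq15$, so that $\delta:=15(1-\beta)$ lies in $(0,1]$. In the series
\[
\frac{L'}{L}(1+\delta,\chi)=-\sum_{m\geq1}\frac{\chi(m)\Lambda(m)}{m^{1+\delta}},
\]
the squares and higher powers of primes contribute $O(1)$, and a prime $p$ contributes a positive amount only if $\chi(p)=-1$. By partial summation and Proposition \ref{inert}, these primes contribute
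\[
\sum_{\chi(p)=-1}\frac{\log p}{p^{1+\delta}}=\delta\int_1^\infty\frac{S(y)}{y^{1+\delta}}\,dy\leq\frac7{8\delta}+O(\log D).
\]
Lemma \ref{zero} with $s=1+\delta$ now gives
\[
\frac1{16(1-\beta)}\leq\frac7{120(1-\beta)}+O(\log D).
\]
As $\frac1{16}-\frac7{120}=\frac1{240}$, we find that $\eta\log D=(1-\beta)^{-1}\ll\log D$. Hence $\eta\ll1$, which is Theorem \ref{bounded}. \qed

\subsection{Completion of the proof}
Take $\eta_0(\eps):=\max\{2,\eta_1\}$ and $C_\eps:=1$. No zero has quality $\eta\geq\eta_0(\eps)$, so the implication asserted by Theorem \ref{maint} holds for all $x$, $q$ and $a$. \qed

\subsection{A remark on the threshold $\eta_0$}\label{last}
The proof is complete, but it is worth noting that \eqref{asym} remains true with $\eta_0=2$. For any Landau-Siegel zero, Theorem \ref{bounded} gives $V^{16}/\eta\gg1$. In view of Chebyshev's bound $\psi(x)\gg x$, the formula \eqref{asym} then follows from
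\[
\psi(x;q,a)\ll\frac x{\phi(q)}\qquad(q\leq x^{58/115}).
\]
The primes contribute an acceptable amount by the Brun-Titchmarsh inequality \cite[Theorem 2]{mv}, which says that at most $2x/(\phi(q)\log(x/q))$ primes $p\leq x$ are congruent to $a$ modulo $q$. The class $a$ has at most $2\tau(q)\leq4\sqrt q$ square roots modulo $q$, where $\tau$ is the divisor function. So the squares of primes contribute at most $4\sqrt q\,(\sqrt x/q+1)\log x$, while higher powers contribute at most $x^{1/3}\log x$. Both quantities are $O(x/q)$ in the stated range.

\end{document}
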